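\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,euscript}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{parag}[theorem]{}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newcommand{\T}{\EuScript{T}}
\newcommand{\N}{\EuScript{N}}
\newcommand{\Dic}{\EuScript{D}}
\newcommand{\tD}{\tilde\Delta}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
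\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The number of combs in a Newton tree at infinity]{The number of combs in the Newton tree at infinity of a polynomial in two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cassou-Nogu\`es and Daigle decomposed the Newton tree at infinity of a primitive polynomial $f\in\C[x,y]$ into at most $2g+1$ combs, where $g$ is the genus of the generic fiber. We find the exact maximum in every genus. For $g\ge2$ it is $g+3$, except that it is $g+4$ when $g\equiv4\pmod 6$ or $g\in\{7,8\}$. We also show that the depth of the decomposition is $O(g^{1/3})$, and that this exponent is optimal.
\end{abstract}

\maketitle

\section*{Introduction}

The behavior at infinity of a primitive polynomial $f\in\C[x,y]$ is recorded by a decorated rooted tree $\T(f;x,y)$, a version of the splice diagram of \cite{EN85,Neu89}. These trees belong to the combinatorially defined class of \emph{minimally complete abstract Newton trees at infinity} \cite{CND16}. Each tree $\T$ of that class has a genus $g$, which for $\T(f;x,y)$ is the genus of the generic fiber of $f$.

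Cassou-Nogu\`es and Daigle \cite{CND18} showed that the choice of an ``initial vertex'' $z$ decomposes $\T$ into pieces called \emph{combs}, which are themselves arranged in a rooted tree. Let $\kappa=\kappa(\T,z)$ be the number of combs. They proved \cite[Cor.~6.20]{CND18} that
\begin{equation}\label{old}
\kappa\le 2g+1\qquad(g\ge0).
\end{equation}
We know of no later improvement of \eqref{old}. In this article we determine all the values that $\kappa$ takes in each genus. Define
\[
K(g)=\begin{cases}
2g+1&\text{if } g\in\{0,1\},\\
g+4&\text{if } g\equiv4 \pmod 6 \text{ or } g\in\{7,8\},\\
g+3&\text{for all other } g\ge2.
\end{cases}
\]

\begin{maintheorem}\label{main}
Let $g\ge0$ be an integer.
\begin{enumerate}
\item Every minimally complete abstract Newton tree at infinity $\T$ of genus $g$ satisfies $\kappa(\T,z)\le K(g)$, for every initial vertex $z$.
\item Every integer in $\{0,\dots,K(g)\}$ is the number of combs of $\T(f;x,y)$ for some primitive polynomial $f$ whose generic fiber has genus $g$.
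\item If $\kappa(\T,z)=g+4$, then the rooted tree of combs is determined by $g$.
\end{enumerate}
\end{maintheorem}

So abstract trees and polynomials have the same maximum, and \eqref{old} is attained only for $g\le2$:
\[
\begin{array}{c|ccccccccccc}
g&0&1&2&3&4&5&6&7&8&9&10\\ \hline
2g+1&1&3&5&7&9&11&13&15&17&19&21\\
K(g)&1&3&5&6&8&8&9&11&12&12&14
\end{array}
\]
The polynomials in (b) are given by explicit equations, and the trees in (c) are listed in Thm~\ref{upper}.

The \emph{depth} $\rho(\T,z)$ is the largest number of combs on a path issuing from the root of the tree of combs. The inequalities of \cite[Cor.~6.21]{CND18} allow depth $2g$. The true order of magnitude is much smaller.

\begin{maintheorem}\label{depth}
Every minimally complete abstract Newton tree at infinity of genus $g\ge1$ satisfies $\rho\le20\,g^{1/3}$. There are primitive polynomials of arbitrarily large genus with $\rho\ge\frac13\,g^{1/3}$.
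\end{maintheorem}

We have not optimized these two constants. Thm~\ref{depth} is an analogue, for Newton trees, of Andrews' bound on the number of vertices of a convex lattice polygon \cite{And63}. The examples come from Jarn\'{\i}k's polygons \cite{Jar26}.

\medskip\noindent{\bf Strategy and organization of the text.}
Sec.~\ref{S1} collects what we use from \cite{CND18}. Sec.~\ref{S2} attaches residues and lengths to edges. These are combinatorial forms of classical invariants, namely Nielsen's valencies and screw numbers \cite{Nie44}; compare the twist formula of \cite[\S13]{EN85}. Sec.~\ref{S3} defines the mass of a vertex and shows that a large mass forces the path to the root to be short.

Sec.~\ref{S4} reduces the count of combs to a count of ``principal'' vertices. Sec.~\ref{S5} is the core of the proof: it classifies the branches that contain many principal vertices compared with their contribution to the genus. Sec.~\ref{S6} determines which of these branches can coexist, and this produces the exceptional genera. Sec.~\ref{S7} constructs the polynomials, and Sec.~\ref{S8} proves Thm~\ref{depth}.

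\section{Preliminaries: Newton trees at infinity and their combs}\label{S1}

The definitions in this section are those of \cite{CND18}, in a condensed form.

\begin{parag}
Consider a finite tree with root $v_0$. Its ends other than $v_0$ are called \emph{arrows}, and its remaining $0$-cells are called \emph{vertices}. We write $v<w$ if $v\ne w$ and $v$ lies on the path from $v_0$ to $w$. The edges joining $v$ to its children are \emph{upward} at $v$, and the edge to its parent is \emph{downward}.

Each arrow is labelled $(0)$ or $(1)$; an edge ending in an arrow $(0)$ is a \emph{dead end}. Each edge $e$ carries an integer $q(e,v)$ near each endpoint $v$. Let $Q(e,v)$ be the product of the other decorations near $v$, and put $\det e=q(e,v)q(e,w)-Q(e,v)Q(e,w)$ for $e=\{v,w\}$. We have an \emph{abstract Newton tree at infinity} $\T$ when the following hold.
\begin{itemize}
\item Each vertex lies below an arrow $(1)$ and has at most one dead end.
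\item Decorations near $v_0$ and near arrows equal $1$. Decorations near a vertex are pairwise coprime.
\item Near a vertex, the upward edges have positive decorations, at most one of which exceeds $1$. A dead end carries the largest of them.
\item Edges joining two vertices have negative determinant.
\end{itemize}
\end{parag}

\begin{parag}
For a vertex $v$ and an edge $e=\{v,w\}$, define $p(v,e)$ and $p'(v,e)$ recursively. If $w$ is an arrow then $p(v,e)$ is its label; otherwise $p(v,e)=p'(w,e)$. With $e',e''$ running over the edges at $v$, set
\[
p'(v,e)=\sum_{e'\ne e}p(v,e')\prod_{e''\ne e,e'}q(e'',v).
\]
The \emph{multiplicity} of $v$ is $N_v=\sum_eQ(e,v)p(v,e)$. So, for each edge $e$ at $v$,
\begin{equation}\label{N}
N_v=Q(e,v)\,p(v,e)+q(e,v)\,p'(v,e).
\end{equation}
A vertex of multiplicity $0$ is \emph{dicritical}. The tree is \emph{minimally complete} if all $N_v\ge0$, each arrow $(1)$ is adjacent to a dicritical, each dicritical has a dead end, dead ends decorated by $1$ occur only at dicriticals, and no vertex other than $v_0$ has valency $2$.

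\emph{From now on, $\T$ is a minimally complete abstract Newton tree at infinity.}
\end{parag}

\begin{parag}
Let $a_v$ be the decoration of the dead end at $v$, or $1$ if there is none. The children of a dicritical $x$ are arrows, and its \emph{degree} $d_x\ge1$ is the number of those labelled $(1)$. The vertices of positive multiplicity form a subtree $\N$ containing $v_0$. For $v\in\N$, let $\epsilon(v)$ be its valency in $\N$ and $\Dic_v$ the set of adjacent dicriticals. The numbers $a_v$ and $d_x$ ($x\in\Dic_v$) divide $N_v$. By \cite[Lemma~2.13]{CND18}, the function $\tD$ of that paper is
\begin{equation}\label{tD}
\tD(v)=\sum_{x\in\Dic_v}(N_v-d_x)+\Big(N_v-\frac{N_v}{a_v}\Big)+(\epsilon(v)-2)(N_v-1).
\end{equation}
It is extended additively to subsets of $\N$. The \emph{genus} of $\T$ is $g=\tD(\N)/2$. It is an integer \cite[Sec.~3]{CND24}, and for $\T(f;x,y)$ it is the genus of the generic fiber \cite[Rem.~2.23]{CND18}.

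For an edge $e=\{u,v\}$ of $\N$, let $\N(u,e)$ be the set of vertices of $\N$ reached from $u$ through $e$. Put $d(v)=\gcd(N_v,\,d_x:x\in\Dic_v)$. The \emph{characteristic number} $c(u,e)$ is $1/a_v$ times the gcd, taken in $\mathbb Q$, of $d(v)$ and of the numbers $c(v,e')$ for the other edges $e'$ of $\N$ at $v$. Finally,
\[
M(u,e)=\frac{N_u}{c(u,e)},\qquad
R(u,e)=\sum_{x\in\Dic_u}\Big(1-\frac{d_x}{N_u}\Big)+\Big(1-\frac1{a_u}\Big)+\Big(1-\frac1{M(u,e)}\Big).
\]
\end{parag}

\begin{parag}
Let $(z_1,\dots,z_n)$, $n\ge2$, be a path in $\N$ such that $\epsilon(z_1)=1$, $z_{n-1}>z_n$ and $\tD(z_1)\le0<\tD(\{z_1,\dots,z_n\})$, and such that $\epsilon(z_i)=2$ and $\tD(z_i)=0$ for $1<i<n$. Then $(z_n,\{z_n,z_{n-1}\})$ is a \emph{tooth}. Removing $z_1,\dots,z_{n-1}$ for all such paths leaves a subtree $S$ containing $v_0$, the \emph{skeleton}. Let $\delta^*(v)$ denote valency in $S$. At a vertex of $S$, the edges of $\N$ that are not in $S$ are exactly those giving teeth.

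Let $\Omega=\{v\in S:\epsilon(v)=1,\ \tD(v)\le0\}$. The \emph{initial vertices} are the elements of $\Omega$ or, if $\Omega$ is empty, the $v\in S$ with $\delta^*(v)\le1$.
\end{parag}

\begin{parag}\label{heads}
Fix an initial vertex $z$. For $v\in S\setminus\{z\}$, let $e_v$ be the edge at $v$ pointing towards $z$. We call $v$ a \emph{head} unless $\delta^*(v)=2$ and one of the following holds:
\[
\epsilon(v)=2\ \text{ and }\ R(v,e_v)<1;\qquad\qquad \epsilon(v)=3\ \text{ and }\ R(v,e_v)=0.
\]
Attach each non-head $v\in S\setminus\{z\}$ to its neighbor in $S$ on the side away from $z$. This partitions $S\setminus\{z\}$ into paths, each ending at a head. These are the \emph{combs} of \cite[4.29 and 6.10]{CND18}, where the heads are denoted $u_C$. The tree of combs is the set of heads, ordered by position on the paths from $z$. So $\kappa$ is the number of heads, and $\rho$ is the largest number of heads on a path starting at $z$.
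\end{parag}

\begin{proposition}[\cite{CND18}]\label{quoted}
Let $e=\{u,v\}$ be an edge of $\N$.
\begin{enumerate}
\item The numbers $p(u,e)$, $p'(u,e)$ and $N_u$ belong to $c(u,e)\Z$.
\item If $\tD(\N(u,e))\le0$ then $c(u,e)=1-\tD(\N(u,e))$.
\item Suppose $g\ge1$. Then $|\Omega|\le1$. If $v\ne z$ is a leaf of $S$ and $e=e_v$, then $\tD(\N(u,e))>0$.
\end{enumerate}
\end{proposition}

These are, respectively, Thm~3.16, Prop.~4.11, and Thm~4.27 with Cor.~6.16(a) of that paper.

\section{Residues and weights}\label{S2}

\emph{A pair $(v,e)$ always consists of a vertex $v\in\N$ and an edge $e$ of $\T$ incident to $v$.}

\begin{definition}\label{res}
Given a pair $(v,e)$, write \eqref{N} as $N_v=Qp+qp'$ and choose integers $\alpha,\beta$ with $\alpha Q+\beta q=1$. The \emph{residue} of the pair is
\[
r(v,e)=\alpha p'-\beta p\ \in\Z/N_v\Z .
\]
It does not depend on $(\alpha,\beta)$, and it satisfies
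\begin{equation}\label{cong}
q\,r(v,e)\equiv-p,\qquad Q\,r(v,e)\equiv p'\pmod{N_v}.
\end{equation}
Put $m(e)=\gcd(p,p')$; for an edge of $\N$, both endpoints give the same value.
\end{definition}

If $e$ is a dead end then $p=0$, so $m(e)=N_v/a_v$. If $e$ leads to a dicritical $x$ then $p=a_xd_x$, and $N_x=0$ gives $p'=-q(e,x)d_x$; so $m(e)=d_x$.

\begin{lemma}\label{ressum}
Each pair satisfies $\gcd(N_v,r(v,e))=m(e)$. At each $v\in\N$ we have $\sum_er(v,e)=0$.
\end{lemma}

\begin{proof}
The matrix $\mat Qq{-\beta}\alpha\in\mathrm{SL}_2(\Z)$ sends the column $(p,p')$ to $(N_v,r(v,e))$. This gives the first claim. Index the edges at $v$ by $i$, and let $Q_{ij}=\prod_{k\ne i,j}q_k$. By \eqref{cong},
\[
Q_i\sum_jr_j=Q_ir_i+\sum_{j\ne i}Q_{ij}q_jr_j\equiv p_i'-\sum_{j\ne i}Q_{ij}p_j=0 .
\]
The $Q_i$ have gcd $1$, so the second claim follows.
\end{proof}

\begin{definition}
The \emph{length} of an edge $e=\{v,w\}$ of $\N$ is $\tau(e)=-\det(e)/(N_vN_w)>0$. The length of a path is the sum of the lengths of its edges. A path in $\N$ is \emph{straight} if, at each interior vertex, its two edges have opposite residues.
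\end{definition}

\begin{lemma}\label{straight}
Let $\gamma$ be a straight path from $v$ to $w\ne v$, with first edge $e$ and last edge $e'$. Then $\ell(\gamma)=N_vN_w\tau(\gamma)$ is a positive integer, $m(e)=m(e')$, and
\[
\ell(\gamma)\,r(v,e)\equiv N_w\pmod{N_v}.
\]
\end{lemma}

\begin{proof}
Put $G(N,r)=\mat N0r{1/N}$ and $U(\tau)=\mat1\tau01$. Let $r,r'$ be any integers representing $r(v,e)$ and $r(w,e')$. The matrix
\[
W=G(N_w,-r')\,U(\tau(\gamma))\,G(N_v,r)^{-1}
\]
is the unique matrix of determinant $1$ that sends $(N_v,r)$ to $(N_w,-r')$ and has upper right entry $\ell(\gamma)$. All the claims follow once we know that $W$ is integral.

Suppose first that $\gamma$ is a single edge. Use the notation of \ref{res} at $v$, and write $q',Q',\alpha',\beta'$ for the data at $w$. We can choose the B\'ezout coefficients so that $r=\alpha p'-\beta p$ and $r'=\alpha'p-\beta'p'$. Then
\[
\mat{q'}{Q'}{-\alpha'}{\beta'}\mat Qq{-\beta}\alpha^{-1}\in\mathrm{SL}_2(\Z)
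\]
sends $(N_v,r)$ to $(N_w,-r')$ and has upper right entry $QQ'-qq'=\ell(\gamma)$. So it equals $W$. In general, choose opposite representatives at each interior vertex of $\gamma$. Then $W$ is the product of the matrices of the edges.
\end{proof}

\begin{definition}
For a pair $(v,e)$, put $\chi(v,e)=1-\tD(\N(v,e))$ if $e$ is an edge of $\N$, and $\chi(v,e)=m(e)$ otherwise. The \emph{weight} of the pair is $\omega(v,e)=N_v-\chi(v,e)$.
\end{definition}

Substituting in \eqref{tD} gives
\begin{align}
\chi(u,e)&=N_v-\sum_{e'\ne e}\omega(v,e')&&\text{for each edge $e=\{u,v\}$ of $\N$,}\label{rec}\\
\sum_{e}\omega(v,e)&=2N_v+2g-2&&\text{for each $v\in\N$.}\label{tot}
\end{align}

\begin{lemma}\label{chi}
Each pair satisfies $\chi(u,e)\equiv m(e)\pmod2$. If $\chi(u,e)>0$ then $\chi(u,e)=m(e)$.
\end{lemma}

\begin{proof}
We may assume that $e=\{u,v\}$ is an edge of $\N$ and, by induction, that the lemma holds for all $(v,e')$ with $e'\ne e$.

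Translation by $r$ is a permutation of $\Z/N\Z$ of sign $(-1)^{N-\gcd(N,r)}$. So, by Lemma~\ref{ressum}, the sum of $N_v-m(e')$ over all edges $e'$ at $v$ is even. With \eqref{rec}, this gives the congruence.

Each weight in \eqref{rec} is either $0$, in which case the residue is $0$, or at least $N_v/2$. Suppose $\chi(u,e)>0$. Then at most one of these weights is nonzero. If none is, then $r(v,e)=0$ and $m(e)=N_v=\chi(u,e)$. If $\omega(v,e')\ne0$, then $r(v,e)=-r(v,e')$ and $\chi(u,e)=\chi(v,e')=m(e')=m(e)$.
\end{proof}

\begin{definition}
By Lemma~\ref{chi}, each pair $(v,e)$ is of one of three kinds:
\begin{itemize}
\item \emph{null}: $\omega(v,e)=0$, and then $r(v,e)=0$;
\item \emph{light}: $\omega(v,e)=N_v-m(e)$ and $N_v/2\le\omega(v,e)<N_v$;
\item \emph{heavy}: $\omega(v,e)\ge N_v$, that is, $\chi(v,e)\le0$.
\end{itemize}
\end{definition}

\begin{remark}\label{mono}
Weights are nonnegative, so $\chi(u,e)\le\chi(v,e')$ for each $e'$ in \eqref{rec}. Suppose that $e$ is an edge of $\N$, that $(u,e)$ is not heavy, and that $w\in\N(u,e)$. Following the path from $u$ to $w$ and applying \eqref{rec} at $w$, we see that the pairs at $w$ not pointing towards $u$ have total weight less than $N_w$. So none of them is heavy and at most one is light.
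\end{remark}

\section{Masses}\label{S3}

This section uses the positivity of the upward decorations.

\begin{notation}
Let $w$ be a child of $v\in\N$ and let $e=\{v,w\}$. We write $q_w=q(e,v)$, $p_w=p(v,e)$ and $\chi_w=\chi(v,e)$. If $w$ is a vertex then $p_w\ge1$; we then put $b_w=Q(e,w)\ge1$ and define the \emph{mass} $\mu_w=p_w/b_w$. A dicritical has $\mu_w=d_w=\chi_w$. If $w\in\N$, the definition of $p$ and equation \eqref{N} give
\begin{equation}\label{mass}
\mu_w=\sum_{x\text{ child of }w}\frac{p_x}{q_x},\qquad\qquad b_wN_v=q_wN_w+|\det e|\,p_w .
\end{equation}
\end{notation}

\begin{lemma}\label{small}
Let $w\in\N\setminus\{v_0\}$ have parent $v$.
\begin{enumerate}
\item We have $\max(1,\chi_w)\le\mu_w<N_v$. In particular, $(v,\{v,w\})$ is not null.
\item If $\mu_w<2$ then $w$ has exactly two children, one of which is a dicritical of degree $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
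The vertex $w$ has at least two children. All but at most one have $q_x=1$, and those with $q_x=1$ are vertices. For such a child, $\mu_w\ge p_x\ge1$. Moreover $p_x\ge\mu_x\ge\chi_x\ge\chi_w$, by descending induction and Rem.~\ref{mono}. The second identity of \eqref{mass} gives $\mu_w<N_v$. This proves (a).

Every $w\in\N\setminus\{v_0\}$ has $p_w\ge2$, because either $b_w\ge2$ or two children have $q_x=1$. If $\mu_w<2$, then only one child $x$ has $q_x=1$, and $p_x=1$. So $x$ is a dicritical with $a_xd_x=1$.
\end{proof}

\begin{lemma}\label{short}
Let $\gamma=(v,w_1,\dots,w_n)$ be a path in $\N$ with $v<w_1<\dots<w_n=w$. Then
\[
\frac1{N_w\mu_w}\ \ge\ \tau(\gamma)+\frac{q_{w_1}}{N_v\,p_{w_1}}\ >\ \tau(\gamma).
\]
\end{lemma}

\begin{proof}
If $n=1$, the first inequality is an equality: divide the second identity of \eqref{mass} by $N_vN_wp_w$. The general case follows by induction, since $\mu_{w_i}\ge p_{w_{i+1}}/q_{w_{i+1}}$.
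\end{proof}

\section{Principal vertices}\label{S4}

\emph{In Sections \ref{S4}--\ref{S6} we assume that $g\ge1$.}

\begin{definition}
A vertex of $\N$ is \emph{principal} if it has at least three non-null pairs. It is a \emph{junction} if it has exactly two non-null pairs, both upward and heavy. Let $h$ be the number of principal vertices.
\end{definition}

A principal vertex has an upward non-null pair, so its multiplicity is at least $2$ (use Lemma~\ref{small}(a) if that pair is heavy).

\begin{lemma}\label{base}
There is a vertex $o\in\N$, called the \emph{base}, with the following properties.
\begin{enumerate}
\item The downward pair at $o$, if any, is not heavy. The downward pair at each $v\in\N$ with $v>o$ is heavy.
\item Every principal vertex is $\ge o$, and no vertex other than $o$ is a junction.
\item The vertex $o$ is principal or a junction.
\end{enumerate}
\end{lemma}

\begin{proof}
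Take $o$ maximal among the vertices of $\N$ that have no heavy downward pair; $v_0$ is such a vertex. Then (a) holds. By Rem.~\ref{mono}, applied to the downward pair at $o$, a vertex which is not $\ge o$ is neither principal nor a junction. With (a), this gives (b).

Suppose that $o$ is not principal. By \eqref{tot} it has a heavy pair $(o,e)$, and $e$ leads to a child $w$. Since $(w,e)$ is heavy, \eqref{rec} shows that the other pairs at $o$ have total weight at least $N_o$. Only one of them is non-null, so it is heavy, hence upward.
\end{proof}

Teeth are not heavy, so Rem.~\ref{mono} also shows that principal vertices and junctions lie in $S$.

\begin{lemma}\label{headlemma}
Let $v\in S\setminus\{z\}$.
\begin{enumerate}
\item A pair $(v,e)$ with $e\ne e_v$ is heavy if and only if $e$ is an edge of $S$.
\item If $v$ is not principal, then $v$ is a head if and only if it is a junction and $e_v$ is downward.
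\item If $v$ is principal and is not a head, then $\delta^*(v)=2$ and $m(e_v)=N_v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Teeth and edges outside $\N$ have $\chi>0$. If $e$ is an edge of $S$, then $\N(v,e)$ contains a leaf of $S$ other than $z$. So $\chi(v,e)\le0$ by Prop.~\ref{quoted}(c) and Rem.~\ref{mono}.

We prove (b) and (c) according to the value of $\delta^*(v)$.

Suppose $\delta^*(v)=1$, so that $v$ is a head. By Prop.~\ref{quoted}(c) and \eqref{rec}, the pairs other than $(v,e_v)$ have total weight at least $N_v$. None is heavy, so at least two are light. Two light pairs weigh less than $2N_v$, so \eqref{tot} provides a third non-null pair. Thus $v$ is principal.

Suppose $\delta^*(v)=2$. Let $\nu$ be the number of non-null pairs $(v,e)$ with $e$ not in $S$. Teeth are non-null by Lemma~\ref{small}(a), and each term of $R(v,e_v)$ is $0$ or lies in $[\frac12,1)$. So \ref{heads} says that $v$ is a head if and only if $\nu\ge2$, or $\nu=1$ and $M(v,e_v)>1$. By Prop.~\ref{quoted}(b) and (a),
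\[
(v,e_v)\text{ is null}\ \Longrightarrow\ M(v,e_v)=1\ \Longrightarrow\ m(e_v)=N_v.
\]
The first implication shows that a head is principal. The second gives (c), because a principal $v$ has $\nu\ge1$. By (a), $v$ cannot be a junction with $e_v$ downward.

Suppose $\delta^*(v)\ge3$, so that $v$ is a head. If $v$ is not principal, then it has two heavy pairs and $(v,e_v)$ is null. By Lemma~\ref{small}(a), $e_v$ is downward, and $v$ is a junction.
\end{proof}

In particular,
\begin{equation}\label{kh}
\kappa\le h\ \text{ if $o$ is principal},\qquad\quad \kappa\le h+1\ \text{ if $o$ is a junction}.
\end{equation}

\section{Local structure: vertices of positive excess}\label{S5}

\begin{definition}
For a principal vertex $w>o$, let $h_w$ be the number of principal vertices $\ge w$, and let $\bar r_w$ be the residue of the downward pair at $w$. The \emph{excess} of $w$ is
\[
D_w=2h_w+\chi_w-2 .
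\]
\end{definition}

\begin{parag}\label{succ}
Let $v$ be principal or equal to $o$, and let $(v,e)$ be an upward heavy pair, $e=\{v,w_1\}$. Suppose that $w_1$ is not principal. Its downward pair is heavy, so by \eqref{rec} it has exactly one other non-null pair, whose $\chi$ equals $\chi(v,e)$. By Lemma~\ref{small}(a), that pair leads to the only child of $w_1$ in $\N$.

Continuing upward, we reach a first principal vertex $w\ge w_1$, which we call a \emph{successor} of $v$. The path $\gamma$ from $v$ to $w$ is straight by Lemma~\ref{ressum}. We have $\chi(v,e)=\chi_w$, and $\N(v,e)$ contains exactly $h_w$ principal vertices. Put
\[
\ell_w=\ell(\gamma),\qquad r_w=r(v,e),\qquad \pi_w=p_{w_1}/q_{w_1}.
\]
Lemmas~\ref{short}, \ref{straight}, \ref{ressum} and \ref{chi} give
\begin{gather}
\ell_w\mu_w<N_v,\qquad \pi_w\ge\frac{N_w\mu_w}{N_v-\ell_w\mu_w},\label{ineq}\\
\ell_wr_w\equiv N_w\pmod{N_v},\qquad \gcd(N_v,r_w)=\gcd(N_w,\bar r_w)\equiv D_w\pmod2.\label{arith}
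\end{gather}
If $v\ne v_0$ then $\mu_v\ge\sum_w\pi_w$ by \eqref{mass}, the sum being over the successors of $v$. Note also that $\pi_w\ge2$ whenever $N_v=2$.
\end{parag}

\begin{definition}
Let $v$ be principal. The \emph{loss} of a light pair at $v$ is its weight. The loss of an upward heavy pair with successor $w$ is $\omega(v,e)-2h_w=N_v-2-D_w$.
\end{definition}

For principal $v>o$, equation \eqref{rec} becomes
\begin{equation}\label{D}
D_v=N_v-(\text{sum of the losses of the upward non-null pairs at }v),
\end{equation}
and this sum has at least two terms.

\begin{definition}\label{shapes}
The first four columns of the following table define five \emph{shapes} for a principal vertex $v>o$. In it, $j\ge2$.
\[
\begin{array}{c|c|c|c||c|c|c|c}
\text{shape}&N_v&\text{successors}&\text{light pairs}&h_v&D_v&\mu_v&\bar r_v\\ \hline
\sF&2&\text{none}&2&1&0&\ge1&0\\
\sA_j&2&j\text{ of shape }\sF&0&j+1&2&\ge2j&0\\
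\sB&2&1\text{ of shape }\sF&1&2&1&\ge2&1\\
\sC_j&3&j\text{ of shape }\sB&0&2j+1&3&\ge4j&j\\
\sE&6&2\text{ of shape }\sA_2&0&7&2&\ge8&2
\end{array}
\]
The last four columns follow row by row from \ref{succ}, \eqref{D} and Lemma~\ref{ressum}. In each row \eqref{ineq} forces $\ell_w=1$, so $r_w\equiv2$ for every successor $w$.
\end{definition}

\begin{proposition}\label{class}
Let $v>o$ be principal, with $D_v\ge1$.
\begin{enumerate}
\item $D_v\le3$ and $N_v\in\{2,3,5,6\}$.
\item If $D_v=3$ then $v$ has shape $\sC_j$. If $D_v=2$ then $v$ has shape $\sA_j$ or $\sE$.
\item Either $v$ has shape $\sB$, or $\mu_v\ge4$.
\item If $(N_v,\bar r_v)=(5,3)$ then $\mu_v\ge8$. If $(N_v,\bar r_v)=(6,3)$ then $\mu_v\ge6$.
\end{enumerate}
\end{proposition}

The proof is by descending induction and comes after the next lemma.

\begin{lemma}\label{loss}
Let $v$ be principal, and assume that Prop.~\ref{class} holds for all principal vertices $>v$. Let $L$ be the loss of a light pair or of an upward heavy pair at $v$.
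\begin{enumerate}
\item If $N_v\notin\{2,3,5,6\}$ then $L\ge N_v/2$.
\item If $N_v=6$ then $L\ge2$, with equality only for a successor of shape $\sA_2$.
\item If $N_v=5$ then $L\ge2$, with equality only for a successor of excess $1$.
\item If $N_v=3$ then $L$ is even and $L\ge0$, with equality only for a successor of shape $\sB$.
\item If $N_v=2$ then $L\ge0$, with equality only for a successor of shape $\sF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=N_v$. A light pair has $L\ge N/2$, and $L=N-1$ if $N$ is prime, so all claims hold for it. Now let $L=N-2-D_w$ for a successor $w$. We have $\mu_w<N$ by \eqref{ineq}. So the hypothesis and the table give
\[
D_w\le3;\qquad D_w\le2\ \text{ if }N\le8;\qquad D_w\le0\ \text{ or $w$ has shape $\sB$, if }N\le4 .
\]
By \eqref{arith}, $D_w$ is odd when $N$ is odd. Also, $\sA_2$ is the only shape of excess $2$ that allows $\mu_w<6$. These facts prove (b), (c) and (d), as well as (a) for $N=7$, $N=8$ and $N\ge10$.

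Let $N=4$. If $w$ had shape $\sB$, then $\ell_w=1$ and $r_w=2$, so $D_w$ would be even by \eqref{arith}. Hence $D_w\le0$ and $L\ge2$.

Let $N=9$. If $D_w=3$, then $w$ has shape $\sC_2$, $\ell_w=1$ and $r_w=3$. Then $\gcd(9,r_w)=3$ while $\gcd(3,\bar r_w)=1$, contrary to \eqref{arith}. Hence $L\ge5$, and (a) is proved.

Let $N=2$. Then $\mu_w<2$, so $D_w\le0$ and $L\ge0$. Suppose $D_w=0$. Then $N_w$ is even by \eqref{arith}. By Lemma~\ref{small}(b), $w$ has two upward pairs, one of loss $N_w-1$. By \eqref{D}, the other has loss $1$. Parts (a) and (b), applied at $w$, now force $N_w=2$. As $\mu_w<2$, the vertex $w$ has no successor. So it has shape $\sF$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{class}]
By induction, Lemma~\ref{loss} applies at $v$. The losses in \eqref{D} are at least two in number and have sum less than $N_v$. So $N_v\in\{2,3,5,6\}$.

\emph{Case $N_v=2$.} Some loss is $0$, so $v$ has a successor of shape $\sF$. If all losses are $0$, then $v$ has shape $\sA_j$. Otherwise $D_v=1$. Then either $v$ has shape $\sB$, or it has at least two successors and $\mu_v\ge4$.

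\emph{Case $N_v=3$.} The losses are even, so one of them is $0$. It belongs to a successor $w$ of shape $\sB$, and $\mu_v\ge\pi_w\ge4$. If all losses are $0$, then $v$ has shape $\sC_j$. Otherwise $D_v=1$.

\emph{Case $N_v=5$.} There are exactly two losses, both belonging to successors of excess $1$, and $D_v=1$. If one successor $w$ is not of shape $\sB$, then $\mu_w\ge4$, so $\mu_v\ge\pi_w\ge8$. Assume that both have shape $\sB$. By \eqref{ineq} and \eqref{arith}, each satisfies
\[
\ell_w=1,\ \ r_w=2,\ \ \pi_w\ge\tfrac43\qquad\text{or}\qquad \ell_w=2,\ \ r_w=1,\ \ \pi_w\ge4 .
\]
One of the two edges has decoration $1$ near $v$. For that edge, $\pi_w$ is a positive integer congruent to $-r_w$ modulo $5$ by \eqref{cong}, so $\pi_w\ge3$. Hence $\mu_v>4$. If $\bar r_v=3$, the two residues $r_w$ have sum $2$ modulo $5$. Then both equal $1$ and $\mu_v\ge8$.

\emph{Case $N_v=6$.} The losses are $(2,2)$ or $(2,3)$. In the first case $v$ has shape $\sE$ and $\bar r_v=2$. In the second, $D_v=1$ and $v$ has a successor of shape $\sA_2$, with residue $2$ and $\pi\ge4$. So $\mu_v\ge4$.

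Suppose moreover that $\bar r_v=3$. Then the pair of loss $3$ has residue $1$. A light pair of residue $1$ has loss $5$, so this pair has a successor $w$, and $D_w=1$. We have $\ell_w\le2$ because $\mu_w\ge2$. Also $N_w\equiv\ell_w\pmod6$ and $2\le N_w\le6$. So $\ell_w=N_w=2$, whence $\pi_w\ge2$ and $\mu_v\ge6$.
\end{proof}

\section{Global structure: the number of combs}\label{S6}

\begin{theorem}\label{upper}
If $o$ is principal then $h\le g+3$. If $o$ is a junction then $h\le g+2$, except when its two successors have one of the following pairs of shapes, in which case $h=g+3$:
\begin{itemize}
\item $(\sC_j,\sB)$ with $j\equiv2\pmod3$, and then $g=2j$;
\item $(\sE,\sA_2)$, and then $g=7$;
\item $(\sE,\sA_3)$, and then $g=8$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $o$ is principal, and let $N=N_o$. We may assume that $o$ has a successor, since otherwise $h=1$. Every non-null pair at $o$ has a loss; let $\Lambda$ be the sum of these losses, which has at least three terms. Equation \eqref{tot} reads $2h-2g=2N-\Lambda$, so we must show that $\Lambda\ge2N-6$. Apply Lemma~\ref{loss}. If $N\le3$ then $\Lambda\ge0$, and if $N\in\{5,6\}$ then $\Lambda\ge6$. For the other values of $N$, a successor has loss at least $N-5$ and two further pairs have loss at least $N/2$ each. So $\Lambda\ge2N-6$ in all cases.

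Suppose now that $o$ is a junction, with successors $v_1,v_2$. Write $N_i,\mu_i,D_i,\bar r_i$ for their invariants, with $D_1\ge D_2$. By \eqref{tot} we have $\chi_{v_1}+\chi_{v_2}=2-2g$, so
\begin{equation}\label{hg}
h=g+1+\tfrac12(D_1+D_2).
\end{equation}
The path $\gamma$ from $v_1$ to $v_2$ is straight. Put $\ell=\ell(\gamma)$. Applying Lemma~\ref{short} to the two halves of $\gamma$, and Lemma~\ref{straight} in both directions, we get
\begin{equation}\label{junction}
1\le\ell<\frac{N_2}{\mu_1}+\frac{N_1}{\mu_2},\qquad
\ell\bar r_1\equiv N_2\pmod{N_1},\qquad \ell\bar r_2\equiv N_1\pmod{N_2}.
\end{equation}
Assume $h\ge g+3$. Then $D_1+D_2\ge4$, and Prop.~\ref{class} leaves two cases.

\emph{Case $D_1=D_2=2$.} Two shapes $\sA_i,\sA_j$ would give $\ell<\frac24+\frac24=1$. Two shapes $\sE$ would give $\ell<\frac68+\frac68$, so $\ell=1$ and $2\equiv6\pmod6$. So the shapes are $\sE$ and $\sA_j$. Then $1<\frac28+\frac6{2j}$, so $j\le3$. Here $h=j+8$, and $g=j+5$ by \eqref{hg}.

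\emph{Case $D_1=3$, $D_2\ge1$.} Then $v_1$ has shape $\sC_j$. If $v_2$ has shape $\sB$, then $\ell<\frac28+\frac32$. So $\ell=1$ and $j\equiv2\pmod3$. Here $h=2j+3$ and $g=2j$.

Otherwise $\mu_2\ge4$ and $N_2\le6$, so $\ell<\frac{N_2}{4j}+\frac34\le\frac32$. It follows that $\ell=1$, $N_2>j$, $N_2\equiv j\pmod3$ and $\bar r_2\equiv3$. Hence $(N_2,j)$ is $(5,2)$ or $(6,3)$. By Prop.~\ref{class}(d), the inequality in \eqref{junction} then gives $1<\frac58+\frac38$ or $1<\frac6{12}+\frac36$. Both are false.
\end{proof}

\begin{proof}[Proof of parts \textup{(a)} and \textup{(c)} of Thm~\ref{main}]
For $g\le1$, part (a) is \eqref{old}. For $g\ge2$, it follows from \eqref{kh} and Thm~\ref{upper}.

If $\kappa=g+4$, we are in one of the exceptional cases of Thm~\ref{upper}, and $g$ determines which one. The heads are then $o$ and all the principal vertices. By Lemma~\ref{headlemma}(b), the edge $e_o$ is downward. So the tree of combs is the tree of successors rooted at $o$, which the two shapes determine.
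\end{proof}

\section{Polynomials with a given number of combs}\label{S7}

This section proves Thm~\ref{main}(b).

\begin{parag}
We compute $\T(f;x,y)$ from the dual graph of the divisor at infinity in a resolution of $f:\mathbb P^2\dashrightarrow\mathbb P^1$, as in \cite[Rem.~2.22]{CND18}. In the resolutions below, $\N$ consists of the line at infinity and of the curves of valency at least $3$ along which $f$ has a pole. The number $N_v$ is the order of that pole. A chain of such polar curves, issuing from $v$ and terminating in a curve of pole order $N'$, is a dead end with $a_v=N_v/N'$.

Every polynomial below has a dicritical of degree $1$. It is therefore primitive: if $f=P(f_1)$ with $P\in\C[t]$, then $\deg P$ divides the degree of each dicritical.
\end{parag}

\begin{parag}\label{local}
Let $f=\phi(s,t)/s^2$ near a point $(0,0)$ where the divisor at infinity is the single curve $v=\{s=0\}$. We use three local resolutions.
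\begin{itemize}
\item[(i)] \emph{$\phi(0,t)$ has a simple zero.} Two blow-ups give pole orders $1,0$. This attaches to $v$ a dicritical of degree $1$, that is, a light pair.
\item[(ii)] \emph{$\phi(0,t)$ has a double zero and $\partial_s\phi(0,0)\ne0$.} The curve $\phi=0$ is smooth and simply tangent to $v$. Two blow-ups give pole orders $1,2$. The first new curve is a dead end of the second, which carries one point of kind (i). So $v$ acquires a child of shape $\sF$.
\item[(iii)] \emph{$\phi(0,t)$ has a double zero and $\partial_s\phi(0,0)=0$.} One blow-up gives a dicritical of degree $2$, that is, a null pair.
\end{itemize}
\end{parag}

\begin{parag}\label{trap}
Fix $n,k\ge1$ and $\beta\in\{0,2\}$. Suppose that all monomials $x^iy^j$ of $f$ satisfy $i\le n$ and $j\le ki+\beta$, and that $x^ny^{kn+\beta}$ occurs in $f$. Blow up $\mathbb P^2$ torically so that the divisor at infinity is the chain with weights
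\[
(\deg x,\deg y)=(1,0),\ (1,1),\ (0,1),\ (-1,1),\ \dots,\ (-k,1).
\]
The second curve is $v_0$. Call the first one $V$ and the last one $H$. The monomial $x^ny^{kn+\beta}$ dominates along the intermediate curves, so these carry no base point. Near the rest of $V$ we have $f=\phi_V(s,y)/s^n$ with $s=1/x$. Near the rest of $H$ we have $f=\phi_H(s,t)/s^\beta$ with $s=1/y$ and $t=xy^k$. Both $\phi_V$ and $\phi_H$ are polynomials. If $\beta=0$, then $H$ is a dicritical of degree $n$.
\end{parag}

\begin{example}[$0\le\kappa\le g+2$]\label{low}
For $g\ge1$, let $f=xy(x+y)^{2g-1}$. At each point at infinity, $f$ has the local form $t^i/s^{2g+1}$ with $i$ prime to $2g+1$. So $\N=\{v_0\}$, with three dicriticals of degree $1$. The genus is $g$ by \eqref{tD}, and $\kappa=0$. In genus $0$, take $f=x$.

Next let $a,b\in\C[y]$ be such that $ab$ has simple roots, $\deg a=j$ and $\deg(a^2b)=2g+2$. Let $f=a^2b\,x^2+x$. Here $(n,k,\beta)=(2,g+1,0)$ and $\phi_V=a^2b+s$. The roots of $b$ are of kind (i) and those of $a$ are of kind (ii). So $\N$ consists of $v_0$, $V$ and $j$ children of $V$, on which $\tD$ equals $-1$, $2g+1-j$ and $1$ respectively. The genus is $g$, there is no tooth, and $z=v_0$.

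The $j$ children of $V$ are heads. So is $V$, unless $(g,j)=(0,1)$: indeed $\delta^*(V)=j+1$, and $R(V,e_V)\ge g$ when $j=1$. Letting $j$ run from $0$ to $g+1$, we obtain $\kappa=1,\dots,g+2$ for each $g\ge1$, and $\kappa=1$ for $g=0$.
\end{example}

The remaining values require a change of coordinates.

\begin{lemma}\label{sharp}
Suppose that the root of $\T(f;x,y)$ is a junction, and that each of the $h$ principal vertices has one of the shapes of \ref{shapes}. Then there is an automorphism $\theta$ of $\C^2$ such that $\T(f\circ\theta;x,y)$ has $h+1$ combs.
\end{lemma}

\begin{proof}
Let $N=\deg f$. After a linear change, $[0:1:0]$ is not a base point of $f$. Let $\theta(x,y)=(x,y+x^2)$. To resolve $\theta^{-1}$, blow up that point, then the intersection of the exceptional curve with the line at infinity, then a suitable free point of the second exceptional curve. The pole orders of $f$ on the three curves are $N,2N,2N$, and the last curve is the new line at infinity.

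So the new $\N$ is obtained by attaching a path $(v_0',u,v_0)$ to the old one, where $v_0'$ is the new root, $N_{v_0'}=N_u=2N$ and $a_u=2$. We have $\tD(v_0')=1-2N$ and $\tD(u)=N$. Hence $z=v_0'$, and the new pair at $v_0$ is null. By \eqref{rec}, the old pairs keep their weights.

By Lemma~\ref{headlemma}(b), $v_0$ is a head. By Lemma~\ref{headlemma}(a), a principal vertex $v$ with $\delta^*(v)=2$ has shape $\sB$, so $m(e_v)=1\ne N_v$. By Lemma~\ref{headlemma}(c), all principal vertices are heads.
\end{proof}

In the next three examples $\beta=2$, and the only children of $v_0$ are $V$ and $H$. In each case \eqref{rec} gives $\chi_V,\chi_H\le0$. So $g\ge1$ by \eqref{tot}, the root is a junction, and the genus is given by \eqref{hg}.

\begin{example}[$\kappa=g+3$]
For $g\ge2$, let
\[
f=(y^g-1)^2x^2+x+y^2,\qquad (n,k)=(2,g-1).
\]
Then $\phi_V=(y^g-1)^2+s+y^2s^2$ has $g$ points of kind (ii), and $\phi_H(0,t)=t^2+1$ gives two points of kind (i). So $(V,H)$ has shapes $(\sA_g,\sF)$. Thus $h=g+2$, the genus is $g$, and Lemma~\ref{sharp} gives $g+3$ combs.
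\end{example}

\begin{example}[$\kappa=g+4$ for $g=6i+4$]
Let $i\ge0$, $j=3i+2$, $a=y^j-1$ and
\[
f=x(a^2x-1)^2-3y^{i+2}ax+2y^2+y,\qquad (n,k)=(3,4i+2).
\]
We find $\phi_H\equiv(t-1)^2(t+2)+s\pmod{s^2}$, so $H$ has shape $\sB$. On the other side,
\[
\phi_V=(a^2-s)^2-3y^{i+2}as^2+(2y^2+y)s^3 .
\]
The base points on $V$ are the $j$ roots of $a$, and $(s,a)$ are local coordinates at each of them. Two blow-ups at double points of $\phi_V=0$ give pole orders $1,2$, and the first new curve is a dead end of the second. In the chart $s=a^2\sigma$, the second curve is $\{a=0\}$ and
\[
a^2f\equiv\sigma^{-3}\big((1-\sigma)^2-3y^{i+2}a\sigma^2\big)\pmod{a^2}.
\]
Its only base point is $\sigma=1$, of kind (ii), so it has shape $\sB$. Hence $(V,H)$ has shapes $(\sC_j,\sB)$. Thus $h=2j+3$ and $g=2j=6i+4$, and Lemma~\ref{sharp} gives $g+4$ combs.
\end{example}

\begin{example}[$\kappa=g+4$ for $g=7,8$]\label{last}
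Let $a=y^2-1$, $\xi=ax$ and
\begin{align*}
f_7&=x^2(\xi^2-1)^2-2\xi^3x+\xi^2+\xi,\\
f_8&=x^2(\xi^2-1)^2-2y\xi^2x+y^2+y .
\end{align*}
For both, $(n,k)=(6,1)$. The base points on $V$ are $y=\pm1$. At each of them, the lowest form of $\phi_V$ in the coordinates $(s,a)$ is $(a^2-s^2)^2$. One blow-up gives a curve of pole order $2$ with coordinate $\xi=a/s$. Modulo $s^2$,
\[
s^2f_7\equiv(\xi^2-1)^2-2\xi^3s,\qquad s^2f_8\equiv(\xi^2-1)^2-2y\xi^2s .
\]
So this curve has two base points, both of kind (ii), and it has shape $\sA_2$. Hence $V$ has shape $\sE$.

Along $H$ we find, again modulo $s^2$,
\[
\phi_H\equiv t^2(t^2-1)^2+st\quad\text{for }f_7,\qquad\quad \phi_H\equiv(t^3-1)^2+s\quad\text{for }f_8 .
\]
For $f_7$ there are two points of kind (ii) and one of kind (iii), so $H$ has shape $\sA_2$. For $f_8$ there are three points of kind (ii), so $H$ has shape $\sA_3$. Thus $(h,g)=(10,7)$ and $(11,8)$ respectively, and Lemma~\ref{sharp} gives $11$ and $12$ combs.
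\end{example}

Examples~\ref{low}--\ref{last} realize all values $0,\dots,K(g)$. This completes the proof of Thm~\ref{main}.

\section{The depth of the decomposition}\label{S8}

\begin{lemma}\label{area}
Each $w\in\N\setminus\{v_0\}$ satisfies $-\chi_w\le N_w(p_w-1)/b_w<N_w\mu_w$.
\end{lemma}

\begin{proof}
We argue by descending induction. Each child $x$ of $w$ satisfies $-\chi_x\le N_w(p_x-1)/q_x$. Indeed, this is an equality for a dead end and is clear for a dicritical. For $x\in\N$ it follows from the inductive hypothesis, since $N_x/b_x<N_w/q_x$ by \eqref{mass}. Now $\sum_x(1-1/q_x)=1-1/b_w$, so \eqref{rec} gives
\[
-\chi_w=\sum_x(N_w-\chi_x)-N_w\le N_w\mu_w+N_w\Big(1-\frac1{b_w}\Big)-N_w=\frac{N_w(p_w-1)}{b_w}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Thm~\ref{depth}]
Let $w_0>w_1>\dots>w_n>o$ be principal vertices, each a successor of the next. Put $N_i=N_{w_i}$ and $\Sigma_i=N_1+\dots+N_i$. By \eqref{rec}, $\chi_{w_0}\le0$ and $\chi_{w_i}\le\chi_{w_{i-1}}-N_i/2$. So $\Sigma_i\le-2\chi_{w_i}$. The downward pair at $w_n$ is heavy, so \eqref{rec} and \eqref{tot} give $-\chi_{w_n}\le2g-2$. Hence $\Sigma_n<4g$.

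Let $1\le i<k\le n$. By Lemmas~\ref{straight}, \ref{short} and \ref{area},
\[
\sum_{j=i}^{k-1}\frac1{N_jN_{j+1}}<\frac1{N_i\mu_{w_i}}<\frac2{\Sigma_i}.
\]
H\"older's inequality, with sums over the same range, gives
\[
(k-i)^3\le\Big(\sum\frac1{N_jN_{j+1}}\Big)\Big(\sum N_j\Big)\Big(\sum N_{j+1}\Big)\le\frac{2\Sigma_k^2}{\Sigma_i}.
\]
We deduce by induction that $\Sigma_k\ge k^3/150$. This is clear for $k\le4$. For $k\ge5$ take $i=\lfloor k/2\rfloor$. Then $i(k-i)\ge\frac6{25}k^2$, so $\Sigma_k^2\ge\frac1{300}\big(\frac6{25}\big)^3k^6\ge k^6/150^2$. Therefore $n^3<600g$.

By Lemmas~\ref{base} and \ref{headlemma}, the heads other than $o$ are principal vertices $>o$. Those lying on a given path form at most two chains for the order $<$, and each chain is contained in a chain of successors as above. So
\[
\rho\le2\big((600g)^{1/3}+1\big)+1\le20\,g^{1/3}.
\]

For the examples, fix $n\ge2$. Let $I$ be the set of coprime pairs in $\{1,\dots,n\}^2$; then $|I|\ge n^2/2$. Arrange the vectors $(-\alpha,\beta)$, $(\alpha,\beta)\in I$, by slope into a polygonal line from $(X,0)$ to $(0,X)$ which, with the origin, bounds a convex polygon. Here $2\le X\le n^3$. Let $f$ be the sum of the monomials at the vertices of this line. Then $\deg f\le2n^3$, so $g\le2n^6$.

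By the Farey property, the weights in $I\cup\{(1,0),(0,1)\}$ define a smooth toric compactification of $\C^2$ dominating $\mathbb P^2$. Each side of the line is primitive. So each curve indexed by $I$ carries exactly one base point, at which $f$ has the form $t/s^N$ with $N\ge X$. The curves $(1,0)$ and $(0,1)$ are dead ends with decoration $n$. Hence $\N$ is a path with $|I|$ vertices, each adjacent to a single dicritical, of degree $1$.

By \eqref{tD}, $\tD$ is positive at every vertex. So there is no tooth, and $z$ is an end of $\N$. For $v\ne z$ we have $c(v,e_v)\le1$, because $d(u)=1$ for all $u\in\N$. Thus $R(v,e_v)\ge1$ and $v$ is a head. So $\rho=|I|-1\ge n^2/2-1$, which is at least $\frac13g^{1/3}$ for large $n$. By \eqref{old}, $g$ tends to infinity with $n$.
\end{proof}

\end{document}
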